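\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Xc}{\mathcal{X}}

\title[A universal Schensted shape]{Monotone subsets in curved lattices and a universal Schensted shape for sequences modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liechty and Petersen showed that the Schensted shape of $(\alpha i \bmod 1)_{i\le n}$ is essentially a quadrilateral. They asked for the expected shape when $\alpha$ is random, and suggested that adding a term $\beta n^{-\gamma}i^2$ should lead from the quadrilateral to the Logan--Shepp/Vershik--Kerov curve. We answer their question and find the limit of the perturbed shape for every $\gamma>3/2$. For $3/2<\gamma<2$ a new, universal limit shape appears. It solves a variational problem with an explicit integrand, and it is unbounded. The longest increasing subsequence has length asymptotic to $\pi^{-1}\sqrt{6(2-\gamma)\,n\log n}$, which is of larger order than for a random S\'os permutation or a uniform permutation. The same laws govern fixed sequences such as $ei+i^{1/3} \bmod 1$. We also show that the shape for a random polynomial approaches the Logan--Shepp/Vershik--Kerov curve as the degree grows.
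\end{abstract}

\maketitle

\section{Introduction}

Take a real function $f$, reduce $f(1),\dots,f(n)$ modulo one, and consider the monotone subsequences of the resulting list. If $f$ is linear, the list is ordered by a \emph{S\'os permutation}, and its monotone subsequences are controlled by continued fractions \cite{dJS,BS,LP}. If the values are independent and uniform, they are described by the limit shape theorem of Logan and Shepp \cite{LS} and Vershik and Kerov \cite{VK}.

Liechty and Petersen \cite{LP} raised two problems about these extremes. Their ``Big Question'' asks for the expected shape of a random S\'os permutation. They also proposed the family
\begin{equation}\label{eq:family}
f(i)=\alpha i+\beta n^{-\gamma}i^2
\end{equation}
as a way to pass from linear to random behavior. We answer the question, and we find the limit shape of \eqref{eq:family} for all $\gamma>3/2$. Our main finding is a third phase, with its own limit shape and with longer monotone subsequences than either extreme.

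\subsection{The shape of a sequence modulo one}

Choose $y_i\in[0,1]$ with $y_i\equiv f(i)\pmod 1$, and let $w$ be a permutation with $w(i)<w(j)$ whenever $y_i<y_j$. Ties may be broken in any way. Let $\lam$ be the shape of $w$ under Schensted insertion, and let $\lam'$ be its conjugate. By Greene's theorem \cite{Greene},
\[
I_k=\lam_1+\dots+\lam_k\quad\text{and}\quad D_k=\lam_1'+\dots+\lam_k'
\]
are the largest sizes of a union of $k$ increasing and of $k$ decreasing subsequences. The \emph{arm} $\lam_1$ and the \emph{leg} $\lam'_1$ are thus the lengths of the longest monotone subsequences.

Draw $\lam$ in the first quadrant with horizontal rows, and shrink it by a factor $\sqrt n$. This gives a region $\Omega_n$ of area one. We measure the distance between two regions by the area of their symmetric difference. For a uniform permutation, $\Omega_n$ converges to the Logan--Shepp/Vershik--Kerov region, which we call $\Vc$, and $\lam_1\sim2\sqrt n$.

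For $f(i)=\alpha i$ there is no such limit. Boyd and Steele \cite{BS} showed that $\lam_1/\sqrt n$ never converges. The Two Slope Theorem of \cite{LP} shows that $\Omega_n$ is close to a quadrilateral, which keeps changing with $n$.

\subsection{Shape of a curved sequence}

We consider functions $f=f_n\in C^3[0,n]$ such that
\begin{equation}\label{eq:curv}
C^{-1}Tn^{-2}\le |f''|\le CTn^{-2},\qquad |f'''|\le CTn^{-3},
\end{equation}
where $C$ is fixed and $1\le T=T(n)\le n$. The family \eqref{eq:family} has $T=n^{2-\gamma}$. With $\|\cdot\|$ the distance to the nearest integer, put
\[
\alpha=f'(0),\qquad N=n/T,\qquad \delta=\min_{q\ge1}\max\{q/\sqrt N,\ \sqrt N\,\|q\alpha\|\}.
\]
Dirichlet's theorem gives $\delta\le1$, and hence
\begin{equation}\label{eq:delta}
\delta^2\ge\min_{1\le q\le\sqrt N}q\|q\alpha\|.
\end{equation}
So $\delta$ is small only if $\alpha$ has an unusually good rational approximation.

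We now describe the new shape. Let $\kappa(r)=r/2$ for $r\le1$ and $\kappa(r)=1-1/(2r)$ for $r\geq1$. Set
\begin{equation}\label{eq:g}
g(t)=\frac6{\pi^2}\int_0^\infty\kappa\Big(\frac\sigma t\Big)\log\Big(1+\min\Big\{\sigma,\frac1\sigma\Big\}\Big)\frac{d\sigma}{\sigma},
\qquad \phi(s)=\inf_{t>0}\,(st+g(t)).
\end{equation}
Let $\mathcal M_k$ be the set of Lipschitz functions $u:[0,1]^2\to[0,k]$ that are nondecreasing in $x$ and nonincreasing in $y$. Define the concave function $F$ and the region $\Hc$ by
\[
F(k)=\sup_{u\in\mathcal M_k}\int_{[0,1]^2}\phi(-u_xu_y),\qquad \Hc=\{(x,y):y>0,\ 0\le x\le F'(y)\}.
\]

\begin{thm}[Universal Shape Theorem]\label{thm:shape}
Assume \eqref{eq:curv}, with $T=o(\sqrt n)$ and $T\delta^2\to\infty$. Then $\Omega_n\to\Hc$. The region $\Hc$ has area one, it is symmetric about the diagonal, and
\[
F'(y)\sim\frac1\pi\sqrt{12\log(1/y)}\qquad\text{as }y\to0.
\]
\end{thm}

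The limit does not depend on $\alpha$, on $T$, or on any other feature of $f$. It reaches to infinity along both axes, with Gaussian tails $y=\exp(-(\pi^2/12+o(1))x^2)$. In particular, it is neither a quadrilateral nor $\Vc$.

\subsection{Arms and legs for a curved sequence}

Since $\Hc$ is unbounded, the arm must be of larger order than $\sqrt n$. Our second main result gives its size.

\begin{thm}[Arm and leg asymptotics]\label{thm:arm}
Assume \eqref{eq:curv}, put $\tau=\min\{T,n/T\}$, and suppose that $\delta^2\log\tau\to\infty$. Then
\[
\lam_1,\ \lam_1'\ \ge\ (1-o(1))\,\frac1\pi\sqrt{6n\log\tau}.
\]
If moreover $T=O(\sqrt n)$, then
\[
\lam_1\sim\lam_1'\sim\frac1\pi\sqrt{6n\log T}.
\]
\end{thm}

The logarithm has an arithmetic source. Each time $f'$ passes through a fraction $r/d$, the sequence has long increasing runs along progressions of difference $d$. Every dyadic range of denominators contributes equally.

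Both theorems apply to single sequences that do not depend on $n$. Consider the condition
\begin{equation}\label{eq:dioph}
q\|q\alpha\|\log q\to\infty\qquad\text{as }q\to\infty.
\end{equation}
It holds for every quadratic irrational. It also holds for $\alpha=e$, whose partial quotients and convergents satisfy $a_j=O(j)$ and $\log q_j\gg j\log j$.

\begin{corollary}[Fixed sequences]\label{cor:fixed}
Let $f(i)=\alpha i+\beta i^\theta$ with $\beta\ne0$.
\begin{enumerate}
\item If $0<\theta<1/2$ and $\alpha$ has irrationality exponent $2$, then $\Omega_n\to\Hc$.
\item If $0<\theta\le1/2$ and \eqref{eq:dioph} holds, then $\lam_1\sim\lam'_1\sim\pi^{-1}\sqrt{6\theta\, n\log n}$.
\end{enumerate}
\end{corollary}

Part (1) covers almost every $\alpha$ and every algebraic irrational. For example, the sequence $ei+i^{1/3}\bmod 1$ has limit shape $\Hc$, and its arm is asymptotic to $\pi^{-1}\sqrt{2n\log n}$.

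\subsection{Random S\'os permutations}

Two distributions are considered in \cite{LP}. In the \emph{geometric} one, $\alpha$ is uniform in $(0,1)$. In the \emph{combinatorial} one, all S\'os permutations of size $n$ are equally likely. They turn out to have the same limit. Choose a random point of the set
\[
\{(a,b,A,B):\ 0<a,b<\min\{A,B\},\ AB+ab=1\}
\]
with law $\frac{12}{\pi^2}A^{-1}\,da\,db\,dA$, and form the quadrilateral
\begin{equation}\label{eq:kite}
\Kc=\{(x,y)\in[0,\infty)^2:\ x+2bBy\le b+B,\ \ y+2aAx\le a+A\}.
\end{equation}

\begin{thm}[Expected shape of a S\'os permutation]\label{thm:sos}
Under either distribution, $\Omega_n$ converges in law to $\Kc$. For every $y>0$,
\[
\frac{\E\,\lam_{\lceil y\sqrt n\rceil}}{\sqrt n}\to\frac{12}{\pi^2}\iiint\Big(\min\Big\{b+B-2bBy,\ \frac{a+A-y}{2aA}\Big\}\Big)_+\frac{da\,db\,dA}{A},
\]
where the integral is over the set above. Also $\lam_1/\sqrt n$ converges in law to $b+B$, which has mean $16/\pi^2$.
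\end{thm}

We can now describe the family \eqref{eq:family}.

\begin{corollary}[The interpolating family]\label{cor:family}
In \eqref{eq:family}, fix $\beta\neq0$ and let $\alpha$ be uniform in $(0,1)$.
\begin{enumerate}
\item If $\gamma>2$, then $\Omega_n\to\Kc$ in law.
\item If $\gamma=2$, then $\Omega_n$ converges in law to the region $\Omega^\nu$ of Proposition \ref{prp:var}. Here $\nu_x$ is the point mass at the image of one Haar-random lattice under the shear by $2\beta x$.
\item If $3/2<\gamma<2$, then $\Omega_n\to\Hc$ in probability.
\item If $3/2\le\gamma<2$, then $\lam_1\sim\pi^{-1}\sqrt{6(2-\gamma)n\log n}$ in probability. If $1<\gamma<3/2$, then $\lam_1\ge(1-o(1))\pi^{-1}\sqrt{6(\gamma-1)n\log n}$ with probability tending to one.
\end{enumerate}
Parts (3) and (4) also hold for every fixed $\alpha$ satisfying \eqref{eq:dioph}.
\end{corollary}

\subsection{Polynomials of large degree}

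Numerical experiments in \cite{LP} suggest that nonlinear polynomials have limit shape $\Vc$. We do not prove this for any fixed degree, but we confirm it in the limit of large degree.

\begin{thm}[Limited independence suffices]\label{thm:indep}
Let $y_1,\dots,y_n$ be uniform on $[0,1]$, and suppose that any $d$ of them are independent. If $d=d(n)\to\infty$, however slowly, then $\Omega_n\to\Vc$ in probability. In particular, if $f$ is a polynomial of degree $d$ with independent coefficients uniform on $[0,1]$, then
\[
\lim_{d\to\infty}\limsup_{n\to\infty}\E\,|\Omega_n\triangle\Vc|=0.
\]
\end{thm}

\subsection{Earlier work and plan for the rest of the paper}

Variational problems for monotone subsequences of independent points are due to Deuschel and Zeitouni \cite{DZ} for the first row, and to Sj\"ostrand \cite{Sj} for the whole shape. We borrow Sj\"ostrand's description of a union of subsequences by a height function. Our points are deterministic, and their local structure oscillates on an intermediate scale, so his theorem does not apply to them. We average over the oscillation as one does in the homogenization of layered media. The use of the space of lattices to study $\alpha i\bmod1$ is well established; see \cite{MS}.

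Dubach \cite{Dubach} obtains arms much longer than $\sqrt n$ by sampling from unbounded densities, whereas the points in Theorem \ref{thm:shape} equidistribute in the square. Increasing subsequences of some chaotic orbits are studied in \cite{INN}.

Section \ref{sec:var} proves a variational principle for point sets that look locally like a lattice. In Section \ref{sec:haar} we evaluate its integrand and prove Theorem \ref{thm:shape}. Section \ref{sec:arm} proves Theorem \ref{thm:arm} and Corollary \ref{cor:fixed}. Section \ref{sec:random} proves Theorem \ref{thm:sos}, Corollary \ref{cor:family} and Theorem \ref{thm:indep}. Section \ref{sec:further} lists what remains open.

\section{Monotone subsets in a slowly varying lattice}\label{sec:var}

Throughout this section we assume only that $f\in C^2[0,n]$ and $\max|f''|=o(n^{-3/2})$. We write $x_i=i/n$ and $z_i=(x_i,y_i)$.

\subsection{Local lattices and the variational principle}

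Let $\Xc$ be the space of planar lattices of covolume one. Call a lattice \emph{generic} if it has no nonzero vector on a coordinate axis. Define
\[
\Lam(s;N)=\{(d/\sqrt N,\ \sqrt N(ds-r)):d,r\in\Z\},\qquad \Lam_n(x)=\Lam(f'(nx);n).
\]
Adding $t/N$ to $s$ applies to $\Lam(s;N)$ the \emph{shear by $t$}, which is the map $(a,b)\mapsto(a,b+ta)$. Our assumption on $f''$ has two consequences.
\begin{itemize}
\item If $x-x'=O(n^{-1/2})$, then $\Lam_n(x)$ and $\Lam_n(x')$ differ by a shear of size $o(1)$.
\item If $i-j=O(\sqrt n)$, then $\sqrt n(z_i-z_j)$ is within $o(1)$ of a vector of $\Lam_n(x_i)$ with the same first coordinate.
\end{itemize}

For $p,q\ge0$, $t>0$, and a probability measure $\nu$ on $\Xc$, put
\begin{align*}
\ell_\Lam(p,q)&=\min\big\{1,\ \inf\{pa+qb:(a,-b)\in\Lam,\ a,b>0\}\big\},\\
G_\Lam(t,q)&=\sup_{P\ge0}\,(\ell_\Lam(P,q)-tP),\\
\Phi_\nu(p,q)&=\inf_{t>0}\Big(tp+\int G_\Lam(t,q)\,d\nu(\Lam)\Big).
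\end{align*}
The functions $\ell$ and $\Phi$ take values in $[0,1]$, and they are nondecreasing and concave in $(p,q)$. As an infimum over lattice vectors in an open quadrant, $\ell$ is upper semicontinuous in $(\Lam,p,q)$. It is continuous where $\Lam$ is generic and $p,q>0$. The supremum defining $G$ may be restricted to $P\le1/t$. So $G$ is upper semicontinuous in $(\Lam,q)$, and $\Phi$ is upper semicontinuous in $(\nu,p,q)$.

\begin{lem}\label{lem:primal}
For $p,q>0$, we have $\Phi_\nu(p,q)=\sup_P\int\ell_\Lam(P(\Lam),q)\,d\nu$. The supremum is over continuous functions $P$ on $\Xc$ that lie between two positive constants and satisfy $\int P\,d\nu=p$.
\end{lem}

\begin{proof}
First allow all measurable $P\ge0$ with mean $p$, and call the supremum $\tilde\Phi(p)$. This function is concave and nondecreasing. Maximizing separately for each $\Lam$ gives $\sup_p(\tilde\Phi(p)-tp)=\int G_\Lam(t,q)\,d\nu$. By Legendre duality, $\tilde\Phi(p)=\Phi_\nu(p,q)$ for $p>0$.

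Replacing $P$ by $(1-\eps)P+\eps p$ loses at most $\eps$. On $[\eps p,\infty)$ the concave function $\ell_\Lam(\cdot,q)$ has Lipschitz constant at most $1/(\eps p)$. We may therefore approximate $P$ in $L^1(\nu)$ by bounded continuous functions that are at least $\eps p$, and then renormalize the mean.
\end{proof}

Let $(\nu_x)_{0\le x\le1}$ be a weakly continuous family of probability measures on $\Xc$, such that almost every $\nu_x$ is carried by generic lattices. For an interval $I$, let $\nu_I=|I|^{-1}\int_I\nu_x\,dx$. We say that $f$ has \emph{profile} $(\nu_x)$ if, for every interval $I\subset[0,1]$, the law of $\Lam_n(x)$ with $x$ uniform in $I$ converges to $\nu_I$. Put
\[
F_\nu(k)=\sup_{u\in\mathcal M_k}\int_{[0,1]^2}\Phi_{\nu_x}(u_x,-u_y)\,dx\,dy .
\]
This function is concave, and hence continuous for $k>0$.

\begin{prop}[Variational principle]\label{prp:var}
Suppose $f$ has profile $(\nu_x)$. Then $I_{\lfloor k\sqrt n\rfloor}/n\to F_\nu(k)$ for every $k>0$. Moreover, $\Omega_n$ converges to
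\[
\Omega^\nu=\{(x,y):y>0,\ 0\le x\le F_\nu'(y)\},
\]
which has area one.
\end{prop}

The proof occupies the rest of this section.

\subsection{Decreasing curves in a column}

Fix large constants $M$ and $R$. Call a primitive lattice vector $(a,-b)$ \emph{admissible} if $1/M<a,b<M$. Define $\ell^M$ and $G^M$ like $\ell$ and $G$, using only admissible vectors. These functions are also upper semicontinuous. As $M\to\infty$ they decrease to $\ell$ and $G$. For $G^M$ this holds because a decreasing limit of upper semicontinuous functions commutes with the maximum over $P\in[0,1/t]$.

A \emph{column} is a strip $s<x\le s'$ with $s'-s=R/\sqrt n$. Its lattice is $\Lam_n(s)$, and it is \emph{good} if this lattice has an admissible vector. Tile an interval $I$ by columns, discarding one incomplete column, which contains $o(n)$ points. The empirical law of the lattices of these columns tends to $\nu_I$. The upper limit of the proportion of bad columns therefore tends to zero as $M\to\infty$.

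In a good column, write an admissible vector as
\[
(a,-b)=(d/\sqrt n,\ \sqrt n(df'(ns)-r)),\qquad \gcd(d,r)=1,
\]
and consider the curves
\[
\Gamma_j:\quad y=f(nx)-\frac rd\,nx+\frac jd\qquad(j\in\Z,\ s<x\le s').
\]
They are vertical translates of one another, $1/d$ apart. Their slope is $-b/a+o(1)$, so each falls by $H=(Rb/a+o(1))/\sqrt n$ across the column.

Every point $z_i$ of the column lies on a curve $\Gamma_j$ with $j\equiv ri\pmod d$. A curve that stays in $0<y<1$ contains all the points with $ri\equiv j$, and there are $R/a+O(1)$ of these. Hence, for an interval $J\subset[0,1]$, the number of points of a good column with $y_i\in J$ is
\begin{equation}\label{eq:count}
R\sqrt n\,|J|\,(1+O(M/R))+O_{M,R}(1).
\end{equation}
Letting $n$, $R$ and $M$ tend to infinity in that order, we conclude that
\begin{equation}\label{eq:equi}
\text{the empirical law of }(x_i,y_i,\Lam_n(x_i))\text{ tends to }dx\,dy\,\nu_x(d\Lam).
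\end{equation}

Now let $S$ be a union of at most $k\sqrt n$ increasing subsequences. For $(x,y)\in\R^2$, let $\sqrt n\,u(x,y)$ be the length of the longest decreasing subsequence of $S$ whose points satisfy $x_i\le x$ and $y_i\ge y$. Then $0\le u\le k$, and $u$ is nondecreasing in $x$ and nonincreasing in $y$.

\begin{lem}[Counting in a column]\label{lem:column}
Fix $J=(v_0,v_1]\subset[0,1]$. In a good column $(s,s']$, suppose that
\[
p_c=\frac{1}{(s'-s)|J|}\int_J\big(u(s',v)-u(s,v)\big)\,dv,\qquad \frac{u(s',v_0)-u(s',v_1)}{|J|}\le q^*\le\frac k{|J|}.
\]
Then, uniformly in the column and in $S$,
\[
\frac{|S\cap((s,s']\times J)|}{R\sqrt n\,|J|}\le\ell^M_{\Lam_n(s)}(p_c,q^*)+O\Big(\frac{M+q^*}{R}\Big)+o(1).
\]
\end{lem}

\begin{proof}
By \eqref{eq:count}, the bound holds with $1$ in place of $\ell^M$. It remains to prove it with $ap_c+bq^*$, for each admissible vector $(a,-b)$.

Let $\Gamma_j$ start at height $h_j$, and put $H'=H+1/d$. The points of $S$ on $\Gamma_j$ extend any decreasing subsequence counted by $u(s,h_j)$. So their number is at most
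\[
\sqrt n\,\big(u(s',h_j-H)-u(s,h_j)\big)\le d\sqrt n\int_{h_j}^{h_j+1/d}\big(u(s',v-H')-u(s,v)\big)\,dv .
\]
Sum this over all $j$ with $[h_j-H',h_j+1/d]\subset J$. The other curves contribute only $O_{M,R}(1)$ points with height in $J$. After adding and subtracting $u(s',v)$ in the integrand, we see that the sum is at most
\[
d\sqrt n\,\big((s'-s)|J|p_c+H'|J|q^*\big)=\sqrt n\,|J|\,\big(Rap_c+(Rb+1+o(1))q^*\big).\qedhere
\]
\end{proof}

\subsection{The upper bound}

Keep $S$ and $u$ as above, with $S$ of maximal size. Fix small $\eps,\eta>0$. To a point $(x,y)$ attach the cell $I\times J=(x,x+\eps^2]\times(y,y+\eps]$, and let $U(x,y)$ be the mean of $u$ over this cell. Then $U\in\mathcal M_k$. Put
\[
p=U_x,\qquad q=-U_y,\qquad q^*=\frac{u(x+\eps^2,y)-u(x,y+\eps)}{\eps}.
\]
All of these depend on $n$. Monotonicity of $u$ gives $q^*\ge q$, and the integrals over the unit square satisfy
\begin{equation}\label{eq:means}
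\int p\le k,\qquad\int q\le k,\qquad\int(q^*-q)\le2k\eps .
\end{equation}
Let $\rho_n=|S\cap(I\times J)|/(n\eps^3)$. We claim that for each cell in the square,
\begin{equation}\label{eq:cell}
\limsup_{n\to\infty}\big(\rho_n-\Phi_{\nu_I}(p+\eta,q^*+\eta)\big)\le0 .
\end{equation}

To see this, pass to a subsequence along which the bounded pair $(p,q^*)$ tends to some $(p_0,q_0)$. Tile $I$ by columns and apply Lemma \ref{lem:column} to the good ones. For every $t>0$ and large $n$ we have
\[
\ell^M_\Lam(p_c,q^*)\le tp_c+G^M_\Lam(t,q_0+\eta/2).
\]
The mean of $p_c$ over the columns is at most $p+o(1)$. Since $G^M$ is upper semicontinuous, the upper limit of its mean is at most its $\nu_I$-integral. Bound the bad columns trivially, and let $R\to\infty$ and then $M\to\infty$. This gives
\[
\limsup\rho_n\le tp_0+\int G_\Lam(t,q_0+\eta/2)\,d\nu_I .
\]
The infimum over $t$ is $\Phi_{\nu_I}(p_0,q_0+\eta/2)$, and \eqref{eq:cell} follows.

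By concavity, replacing $q^*$ by $q$ in \eqref{eq:cell} costs at most $(q^*-q)/\eta$. Next, $\nu_I\to\nu_x$ as $\eps\to0$. Upper semicontinuity and compactness therefore give
\[
\Phi_{\nu_I}(p+\eta,q+\eta)\le\Phi_{\nu_x}(p+2\eta,q+2\eta)+\omega_\eps(x)\qquad\text{for }p,q\le1/\eta,
\]
where $0\le\omega_\eps\le1$ and $\omega_\eps\to0$ pointwise. By \eqref{eq:means}, the condition $p,q\le1/\eta$ fails on a set of area at most $2k\eta$.

Now integrate over all positions of the cell in the square. By \eqref{eq:equi}, the integral of $\rho_n$ is at least $|S|/n-4\eps-o(1)$. The functions $\rho_n$ are uniformly bounded for fixed $\eps$, so Fatou's lemma applies to \eqref{eq:cell}. Since $U+2\eta(x-y+1)$ lies in $\mathcal M_{k+4\eta}$, we obtain
\[
\limsup\frac{|S|}n\le F_\nu(k+4\eta)+2k\eta+\frac{2k\eps}\eta+4\eps+\int\omega_\eps .
\]
Letting $\eps\to0$ and then $\eta\to0$ proves $\limsup I_{\lfloor k\sqrt n\rfloor}/n\le F_\nu(k)$.

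\subsection{The lower bound}

Write $j\prec i$ if $j<i$ and $w(j)>w(i)$. The next lemma turns a real height function into increasing subsequences. It is a randomized rounding, in the spirit of Frank's linear programming approach to Greene's theorem \cite{Frank}.

\begin{lem}[Rounding]\label{lem:round}
Let $K$ be a positive integer. Suppose $h:\{1,\dots,n\}\to[0,K-1]$ satisfies $h(j)\le h(i)$ whenever $j\prec i$. Put
\[
m(i)=\min\big\{1,\ \min_{j\prec i}\,(h(i)-h(j))\big\}.
\]
Then $I_K\ge\sum_i m(i)$.
\end{lem}

\begin{proof}
Let $\omega$ be uniform in $[0,1)$. Keep the index $i$ if the fractional part of $h(i)+\omega$ is less than $m(i)$. The expected number of indices kept is $\sum m(i)$. If $i$ is kept and $j\prec i$, then $h(j)+\omega<\lfloor h(i)+\omega\rfloor$. So the kept indices with a given value of $\lfloor h+\omega\rfloor$ form an increasing subsequence, and there are at most $K$ such values.
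\end{proof}

Fix $\eps>0$ and a nearly optimal $u\in\mathcal M_k$. Extend $u$ monotonically to the plane, replace it by $(1-3\eta)u+\eta k(x-y+1)$ with $\eta$ small, and mollify. The first change loses at most $3\eta$, by concavity. The second loses arbitrarily little, since the gradients converge almost everywhere. So we may assume that $u$ is smooth, that $u_x$ and $-u_y$ are positive, that $\max u-\min u<k$, and that
\[
\int\Phi_{\nu_x}(u_x,-u_y)>F_\nu(k)-\eps .
\]

We next distribute the horizontal slope $u_x$ among the lattices. Let $z_0=(x_0,y_0)$ be a point of the square such that $\nu_{x_0}$ is carried by generic lattices. Lemma \ref{lem:primal} gives a function $P_0$ that is optimal at $z_0$ to within less than $\eps$. Put $P(z,\Lam)=u_x(z)P_0(\Lam)/\int P_0\,d\nu_x$. Then
\[
\int\ell_\Lam(P,-u_y)\,d\nu_x>\Phi_{\nu_x}(u_x,-u_y)-\eps
\]
holds at $z_0$. It also holds nearby, since the left side is continuous at $z_0$ and the right side is upper semicontinuous.

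Finitely many such neighborhoods cover a compact subset of the square of area greater than $1-\eps$. Combine their functions $P$ by a smooth partition of unity, using $P=u_x$ on the remainder. We get a finite sum
\[
P(z,\Lam)=\sum_j c_j(z)P_j(\Lam),
\]
where the $P_j$ are bounded and continuous, and $c_j$ and $\partial_yc_j$ are continuous. This $P$ is bounded below by a positive constant and satisfies $\int P\,d\nu_x=u_x$. By concavity of $\ell$,
\begin{equation}\label{eq:alloc}
\int_{[0,1]^2}\int\ell_\Lam(P,-u_y)\,d\nu_x\,dx\,dy\ge F_\nu(k)-3\eps .
\end{equation}

Define
\[
u_n(x,y)=u(0,y)+\int_0^xP(s,y,\Lam_n(s))\,ds .
\]
The measures $P_j(\Lam_n(s))\,ds$ have bounded densities and converge weakly to $(\int P_j\,d\nu_s)\,ds$. By equicontinuity, $u_n\to u$ and $\partial_yu_n\to u_y$ uniformly. For large $n$, both $\partial_xu_n$ and $-\partial_yu_n$ are therefore at least some fixed $c>0$. Lemma \ref{lem:round} applies with $h(i)=\sqrt n\,(u_n(z_i)-\min u_n)$ and $K=\lfloor k\sqrt n\rfloor$.

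Suppose that $(z_i,\Lam_n(x_i))\to(z,\Lam)$ along some sequence of indices $i=i(n)$, with $\Lam$ generic. We claim that
\begin{equation}\label{eq:liminf}
\liminf m(i)\ge\ell_\Lam(P(z,\Lam),-u_y(z)).
\end{equation}
If $j\prec i$ and $h(i)-h(j)<1$, then $\sqrt n(z_i-z_j)$ has length at most $1/c$. It is within $o(1)$ of a nonzero vector of $\Lam_n(x_i)$. Along a subsequence it thus converges to a nonzero vector $(a,-b)\in\Lam$ with $a,b\ge0$. Since $\Lam$ is generic, $a,b>0$. The lattices $\Lam_n(s)$ with $x_j\le s\le x_i$ converge uniformly to $\Lam$, so
\[
h(i)-h(j)\to P(z,\Lam)\,a-u_y(z)\,b .
\]
This proves \eqref{eq:liminf}.

By \eqref{eq:equi}, Skorokhod's representation theorem and Fatou's lemma, $\liminf\frac1n\sum m(i)$ is at least the left side of \eqref{eq:alloc}. Hence $\liminf I_{\lfloor k\sqrt n\rfloor}/n\ge F_\nu(k)$.

\subsection{Convergence of the shape}

The function $u=\frac k2(x-y+1)$ shows that $F_\nu(k)\to1$ as $k\to\infty$. For the limit at zero, note that $G_\Lam(t,0)=0$ as soon as $\Lam$ has a vector $(a,-b)$ with $0<a\le t$ and $b>0$. So $\Phi_{\nu_x}(0,0)=0$. If $u\in\mathcal M_k$, then $u_x$ and $-u_y$ are at most $\sqrt k$ outside a set of area $2\sqrt k$. Upper semicontinuity now gives $F_\nu(k)\to0$ as $k\to0$. Thus $\Omega^\nu$ has area one.

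The area of $\Omega_n$ below height $k$ is a concave function of $k$ that converges to $F_\nu(k)$. Its derivative, the row length, therefore converges almost everywhere to $F_\nu'$. By Scheff\'e's lemma it converges in $L^1$. This completes the proof of Proposition \ref{prp:var}.

\section{The shape of a curved sequence}\label{sec:haar}

\subsection{Equidistribution of the local lattices}

Let $\mu$ be the Haar probability measure on $\Xc$, and let $\operatorname{sys}\Lam$ be the length of a shortest nonzero vector of $\Lam$. We use the following case of Str\"ombergsson's theorem on horocycle segments \cite[Theorem 1]{St}. Suppose $s_n$ and $L_n$ satisfy
\begin{equation}\label{eq:horo}
L_n\big(\operatorname{sys}\Lam(s_n;n/L_n)\big)^2\to\infty .
\end{equation}
Then the law of $\Lam(s_n+t/n;n)$, with $t$ uniform in $[0,L_n]$, converges to $\mu$. The quantity in \eqref{eq:horo} is comparable to the parameter $r$ in his error term.

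Assume the hypotheses of Theorem \ref{thm:shape}. Then $\max|f''|=o(n^{-3/2})$. As $x$ crosses a fixed interval $I$, the slope $f'(nx)$ crosses an interval $[s,s+L/n]$ with $L\asymp T$ and $s=\alpha+O(1/N)$. The lattice $\Lam(s;n/L)$ is the image of $\Lam(\alpha;N)$ under a bounded matrix, and $\operatorname{sys}\Lam(\alpha;N)\asymp\delta$. So \eqref{eq:horo} follows from $T\delta^2\to\infty$.

By \eqref{eq:curv}, the Jacobian of $x\mapsto f'(nx)$ is constant on $I$ up to a factor $1+O(|I|)$. Subdividing $I$ finely, we find that $f$ has the constant profile $\nu_x=\mu$.

\subsection{The integrand}

\begin{prop}\label{prp:phi}
With $\phi$ as in \eqref{eq:g}, we have $\Phi_\mu(p,q)=\phi(pq)$.
\end{prop}

\begin{proof}
For $q=0$ both sides vanish. For $q>0$, the map $(a,b)\mapsto(a/q,qb)$ preserves $\mu$ and turns $G(t,q)$ into $G(t/q,1)$. So it suffices to prove that $\int G_\Lam(t,1)\,d\mu=g(t)$.

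Reflect the lattice, so that the relevant vectors lie in the open first quadrant. For generic $\Lam$, the concave function $P\mapsto\ell_\Lam(P,1)$ is continuous and vanishes at zero. Hence
\[
G_\Lam(t,1)=\int_0^\infty\big(\partial_P\ell_\Lam(P,1)-t\big)_+\,dP .
\]
For almost every $P$, a unique vector $v=(a,b)$ minimizes $\rho=Pa+b$, and it is primitive. The derivative equals $a$ if $\rho<1$, and it vanishes otherwise.

We use Siegel's formula \cite{Siegel} in its unfolded form. If a lattice is weighted by $\mu$ and a primitive vector $v$ in it is marked, then $v$ has intensity $\frac6{\pi^2}\,da\,db$. Given $v$, the lattice is
\[
\Z v+\Z\big((0,1/a)+\xi v\big),\qquad\xi\text{ uniform in }\R/\Z .
\]
Therefore
\begin{equation}\label{eq:siegel}
\int G_\Lam(t,1)\,d\mu=\frac6{\pi^2}\iiint_{\rho<1}(a-t)_+\,W\,da\,db\,dP,
\end{equation}
where $W$ is the probability that the open triangle $\{X,Y>0,\ PX+Y<\rho\}$ contains no lattice point. The calculation of $W$ is the one behind Hall's law for Farey gaps \cite{Hall}.

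If the triangle contains a lattice point, then it contains one, $z$, with $\det(v,z)=\pm1$. Indeed, a point with $|\det(v,z)|$ minimal spans an empty triangle with $0$ and $v$. Put
\[
m_1=\frac1{a\rho},\qquad m_2=\frac P{b\rho},\qquad\text{so that}\quad m_1+m_2=\frac1{ab}.
\]
The point $(0,1/a)+\xi v$ lies in the triangle when $0<\xi<1-m_1$. Its negative lies in the triangle when $-1-m_1<\xi<-m_1-m_2$. Modulo one, the second interval begins where the first one ends. So
\[
W=\big(1-(1-m_1)_+-(1-m_2)_+\big)_+ .
\]

Change variables from $(b,P)$ to $\sigma=a\rho\in(0,a)$ and $s=b/\rho\in(0,1)$. Then
\[
db\,dP=a^{-3}\sigma\,d\sigma\,ds,\qquad m_1=\frac1\sigma,\qquad m_2=\frac{1-s}{s\sigma}.
\]
For $\sigma\le1$ we have $W=\min\{1,m_2\}$. For $\sigma>1$ we have $W=1/\sigma$ if $s\le1/(1+\sigma)$, and $W=(1/(s\sigma)-1)_+$ otherwise. In both cases, integration gives
\[
\sigma\int_0^1W\,ds=\log(1+\min\{\sigma,1/\sigma\}).
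\]
Finally,
\[
\int_{\max\{t,\sigma\}}^\infty\frac{a-t}{a^3}\,da=\frac{\kappa(\sigma/t)}\sigma .
\]
Substituting these two identities into \eqref{eq:siegel} gives \eqref{eq:g}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shape}}

Propositions \ref{prp:var} and \ref{prp:phi} show that $\Omega_n\to\Hc$ and that $\Hc$ has area one. Replacing $f$ by $-f$ preserves the hypotheses and conjugates $\lam$, so $\Hc$ is symmetric.

From \eqref{eq:g} we get $g(t)=(3\log t+O(1))/(\pi^2t)$ as $t\to\infty$. Hence
\[
\phi(s)\sim\frac1\pi\sqrt{6s\log(1/s)}\qquad\text{as }s\to0 .
\]
The function $\phi(pq)$ is concave and nondecreasing in $(p,q)$, so Jensen's inequality gives $F(k)\le\phi(k^2)$. In the other direction, fix $0<c<1$ and truncate $\frac k2+\frac k{2c}(x-y)$ to $[0,k]$. This gives $F(k)\ge(2c-c^2)\,\phi(k^2/4c^2)$. Letting $k\to0$ and then $c\to0$, we obtain
\[
F(k)\sim\frac k\pi\sqrt{12\log(1/k)} .
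\]
Since $F'$ is monotone, the monotone density theorem gives the stated asymptotic formula for $F'$. \qed

\section{Arms and legs from Farey fractions}\label{sec:arm}

Assume the hypotheses of Theorem \ref{thm:arm}. Replacing $f$ by $-f$ exchanges the arm and the leg. Replacing $f(t)$ by $-f(n-t)$ reverses the sign of $f''$, changes the arm by at most one, and changes $\delta$ by a bounded factor. So it suffices to estimate $\lam_1$ when $f''>0$. Note that $1/f''\asymp nN$, and that both $\delta\sqrt T$ and $\delta\sqrt N$ tend to infinity.

\subsection{Fractions in the range of $f'$}

Let $E_0=f'([0,n])$, and let $E_1$ be the $1/N$-neighborhood of $E_0$. All fractions $r/d$ are reduced. For $r/d\in E_0$, define $t_{r/d}$ by $f'(t_{r/d})=r/d$, and put
\[
\Sigma(Q)=\sum_{r/d\in E_0,\ d\le Q}\frac1{d^2f''(t_{r/d})}.
\]

\begin{lem}[Counting fractions]\label{lem:farey}
Every $r/d\in E_1$ has $d\gg\delta\sqrt N$. For $Q\ge\sqrt N$, the fractions in $E_1$ with $d\le Q$ satisfy
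\[
\sum1\ll\frac{Q^2}N,\qquad\sum\frac1d\ll\frac QN+\frac1{\delta\sqrt N}.
\]
Moreover,
\[
\Sigma(Q)=\frac6{\pi^2}\,n\log\frac Q{\sqrt N}+O\Big(\frac n{\delta^2}\Big).
\]
\end{lem}

\begin{proof}
Let $E\subset E_1$ be an interval and put $X=Q/\sqrt N$, where for the moment $Q>0$ is arbitrary. The fractions in $E$ with $d\le Q$ correspond to the primitive vectors of $\Lam(\alpha;N)$ in a triangle. This triangle has a vertex at the origin, area $Q^2|E|/2$, and diameter $O(X)$. It contains no such vector unless $X\gg\delta$. The fractions are at least $Q^{-2}$ apart, so there are $O(1+X^2)$ of them. These two facts give the first three assertions, the third by partial summation.

Count lattice points along the lines parallel to a shortest vector. This shows that the number of nonzero lattice points in the triangle is its area plus $O(X/\delta)$. By M\"obius inversion, the number of primitive ones is
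\[
\frac3{\pi^2}Q^2|E|+O\Big(\frac X\delta\log\Big(2+\frac X\delta\Big)\Big).
\]
Use this estimate for $X\ge1$ and the preceding bounds for $X\le1$. Partial summation gives, uniformly in $E$ and in $Q\geq\sqrt N$,
\[
\sum_{r/d\in E,\ d\le Q}\frac1{d^2}=\frac6{\pi^2}|E|\log\frac Q{\sqrt N}+O\Big(\frac1{N\delta^2}\Big).
\]
Regarded as a function of $s=f'(t)\in E_0$, the weight $1/f''$ has integral $n$. By \eqref{eq:curv}, its supremum and total variation are $O(nN)$. One more partial summation gives the formula for $\Sigma$.
\end{proof}

\subsection{Constructing a long increasing subsequence}

Let $Q_0=\sqrt{N\tau}/\log\tau$ and $\Sigma=\Sigma(Q_0)$. By Lemma \ref{lem:farey}, $\Sigma\sim\frac3{\pi^2}n\log\tau$. Fix $\eps>0$ and put $Q=(1+\eps)\sqrt{\Sigma/2}$. Then $Q_0\le\sqrt n=o(Q)$.

List the fractions in $E_0$ with $d\le Q_0$ in increasing order, and omit the last one. The omission changes $\Sigma$ by $O(n/\delta^2)=o(\Sigma)$. To each remaining fraction attach the window
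\[
\mathcal W=\Big\{t:\ \frac rd<f'(t)<\frac rd+\frac1{dQ}\Big\}.
\]
The next fraction is at distance at least $1/(dQ_0)$, so the windows are disjoint and are not cut off by the ends of $[0,n]$. Since $d\gg\delta\sqrt N$, each window has length $o(n)$, and $f''$ is constant on it up to a factor $1+o(1)$.

Write $f''$ for $f''(t_{r/d})$. The window has length $(1+o(1))/(dQf'')$. On it, the function $\chi(t)=f(t)-rt/d$ is strictly increasing, with total rise $(1+o(1))/(2d^2Q^2f'')$.

If $ri\equiv j\pmod d$, then $f(i)\equiv\chi(i)+j/d\pmod1$. We go through the windows from left to right, starting at height zero. In each window, choose the integer $j$ so that $\chi+j/d$ starts above the height reached so far, by at most $1/d$. Take all indices $i\in\mathcal W$ with $ri\equiv j\pmod d$. The total height used is at most
\[
(1+o(1))\frac\Sigma{2Q^2}+\sum\frac1d=\frac1{(1+\eps)^2}+o(1)<1,
\]
where we used Lemma \ref{lem:farey} and $Q_0\le N/\log\tau$. So the chosen indices form an increasing subsequence. Its length is at least
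\[
\sum\Big(\frac{|\mathcal W|}d-1\Big)=(1+o(1))\frac\Sigma Q-O(\tau).
\]
Since $\tau\le\sqrt n$ and $\eps$ is arbitrary, $\lam_1\ge(1-o(1))\sqrt{2\Sigma}$. This is the lower bound in Theorem \ref{thm:arm}.

\subsection{Bounding all increasing subsequences}

Now assume $T=O(\sqrt n)$, so that $\log\tau=\log T+O(1)$. Put $\Sigma=\Sigma(\sqrt n)\sim\frac3{\pi^2}n\log T$ and $Q=\sqrt{\Sigma/2}$.

Let $r_1/d_1<r_2/d_2$ satisfy $r_2d_1-r_1d_2=1$, and consider the strip of $t\in[0,n]$ where $r_1/d_1\le f'(t)<r_2/d_2$. The quantity
\[
d_2y_i-d_2f(i)+r_2i
\]
is an integer. It increases strictly along any increasing subsequence in the strip. If the subsequence rises by $\Delta y$ in the strip, then the number of its terms there is at most
\begin{equation}\label{eq:strip}
1+d_2\,\Delta y+\int(r_2-d_2f')\,dt\ \le\ 1+d_2\,\Delta y+\frac1{2d_1^2d_2\min f''}.
\end{equation}
The integral and the minimum are taken over the strip. We call the last term the \emph{cost} of the strip. For linear $f$, the left side of \eqref{eq:strip} is in essence the bound of Boyd and Steele \cite{BS}.

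Cover $E_0$ by the Farey intervals of order $\sqrt n$ that meet it. In such an interval the larger denominator is at least $\sqrt n/2$. The smaller one, $d$, therefore satisfies $\|d\alpha\|\ll n^{-1/2}+d/N$. Since $\sqrt{N/n}=o(\delta)$, the definition of $\delta$ gives $d\gg\delta\sqrt N$. So the interval has length $o(1/N)$ and lies in $E_1$, and $f''$ is constant on the corresponding strip up to a factor $1+o(1)$.

Fix $K\ge2$. If a Farey interval $[r/d,r'/d')$ has $d\le\sqrt n/K$, subdivide it at all the fractions
\[
\frac{r'+jr}{d'+jd}\qquad\text{with }j\ge1,\ d'+jd\le Q .
\]
Leave the other intervals undivided. We apply \eqref{eq:strip} to every piece. All denominators are at most $Q$, so the terms $d_2\Delta y$ add up to at most $Q$. By Lemma \ref{lem:farey}, the number of pieces is
\[
O(T)+O\Big(Q\sum_{d\le\sqrt n/K}\frac1d\Big)=O(Q/K)+o(Q).
\]
The costs are of three kinds.
\begin{itemize}
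\item The leftmost piece of a subdivided interval has $d_1=d$ and $d_2>Q-\sqrt n$. These pieces cost at most $(1+o(1))\Sigma/(2Q)$ in all. At most one of them has its left endpoint outside $E_0$, and its cost is $O(n/(\delta^2Q))=o(Q)$.
\item In a subdivided interval we have $d'\ge\sqrt n/2$, and
\[
\sum_{j\ge0}\frac1{(d'+(j+1)d)^2(d'+jd)}\le\frac1{d\,d'^2}\le\frac4{dn}.
\]
So its other pieces cost $O(N/d)$ together. By Lemma \ref{lem:farey}, the total over all intervals is $O(\sqrt n)$.
\item An undivided interval costs $O(K^2N/d')$. The total is $O(K^2\sqrt n)$.
\end{itemize}
Since $\sqrt n=o(Q)$, we obtain
\[
\lam_1\le Q+\frac\Sigma{2Q}+O(Q/K)+o(Q).
\]
Letting $K\to\infty$ gives $\lam_1\le(1+o(1))\sqrt{2\Sigma}$. This completes the proof of Theorem \ref{thm:arm}. \qed

\subsection{Proof of Corollary \ref{cor:fixed}}

Fix $\eps>0$ and let $m=\lceil\eps n\rceil$. The function $t\mapsto f(m+t)$ on $[0,n-m]$ satisfies \eqref{eq:curv} with $T=n^\theta$. Its derivative at zero is $\alpha+O(1/N)$, so \eqref{eq:delta} holds for it up to a constant factor. Thus $\delta=n^{-o(1)}$ in part (1), and $\delta^2\log n\to\infty$ in part (2). Theorems \ref{thm:shape} and \ref{thm:arm} therefore apply to the terms with $m<i\le n$.

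The first $m$ terms change each $I_k$ by at most $m$. Letting $\eps\to0$ gives $I_{\lfloor k\sqrt n\rfloor}/n\to F(k)$, which proves (1).

For (2), Theorem \ref{thm:arm} bounds the monotone subsequences of a block $2^j<i\le2^{j+1}$ by $O(\sqrt{(j+1)2^j})$. So the first $m$ terms contribute $O(\sqrt{\eps n\log n})$, with a constant independent of $\eps$. Again let $\eps\to0$. \qed

\section{Random coefficients}\label{sec:random}

\subsection{Proof of Theorem \ref{thm:sos}}

We first check the normalization. Put $m=\min\{A,B\}$, and set
\[
\xi=a/m,\qquad\eta=b/m,\qquad\zeta=m/\max\{A,B\}.
\]
Then $m^2=\zeta/(1+\xi\eta\zeta)$. On each of the halves $A>B$ and $A<B$, our measure becomes
\[
\frac6{\pi^2}\,\frac{d\xi\,d\eta\,d\zeta}{(1+\xi\eta\zeta)^2}\qquad\text{on }(0,1)^3 .
\]
Its total mass is $\frac{12}{\pi^2}\sum_{k\ge0}(-1)^k(k+1)^{-2}=1$. It is invariant under the exchange of $(a,A)$ with $(b,B)$, which reflects $\Kc$ in the diagonal.

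For irrational $\alpha$ with convergents $p_j/q_j$, let $j$ be the least index with $|\alpha-p_j/q_j|<1/n$. Put
\[
A=\frac{q_j}{\sqrt n},\quad a=\sqrt n\,|q_j\alpha-p_j|,\quad b=\frac{q_{j-1}}{\sqrt n},\quad B=\sqrt n\,|q_{j-1}\alpha-p_{j-1}| .
\]
Suppose $n>\max\{1/\alpha,1/(1-\alpha)\}$ and $j$ is even. In this notation, the Two Slope Theorem \cite{LP} says that every point of the two sloping sides of $\Kc$ is within $8/\sqrt n$ of the boundary of $\Omega_n$. The bound of \cite{BS} says that $|\lam_1-\sqrt n(b+B)|\le2$. For odd $j$, both statements hold with $(a,A)$ and $(b,B)$ exchanged. It thus suffices to find the limit law of $(a,b,A)$ for each parity of $j$.

Given coprime integers $1<q'<q$ and a parity, there is exactly one pair of Farey neighbors $p/q$, $p'/q'$ in $[0,1]$ that can serve as $p_j/q_j$ and $p_{j-1}/q_{j-1}$. They are consecutive convergents of $\alpha$ exactly when $\alpha$ lies between $p/q$ and their mediant, that is, when $a<B$. The conditions $a<A$ and $b<B$ then say that $j$ is the index defined above.

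Take a closed box in the interior of the domain of $(a,b,A)$, in which $a$ ranges over $[a_1,a_2]$. The corresponding set of $\alpha$ is a disjoint union of intervals $E$, one for each coprime pair $(q',q)$ with $(q',q)/\sqrt n$ in the appropriate rectangle. Each has length $|E|=(a_2-a_1)/(nA)$. Coprime pairs have density $6/\pi^2$, so the geometric probability of the box tends to $\frac6{\pi^2}\int A^{-1}\,da\,db\,dA$ for each parity. The limit has total mass one, so convergence in law follows.

By Sur\'anyi's bijection \cite{Suranyi}, the combinatorial distribution arises by choosing one of the $(3/\pi^2+o(1))n^2$ Farey intervals of order $n$ uniformly, and then choosing $\alpha$ uniformly in it. The Farey fractions in one of our intervals $E$ are
\[
\frac{rp+sp'}{rq+sq'},
\]
where $(r,s)$ runs over the primitive integer points of a triangle. This triangle has a vertex at the origin, area $n^2|E|/2\asymp n$, and diameter $O(\sqrt n)$. By M\"obius inversion there are $\frac3{\pi^2}n^2|E|+O(\sqrt n\log n)$ such points. So $E$ has probability $(1+o(1))|E|$, and the limit law is the same.

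The formula for the expected row length follows by bounded convergence, since $\lam_k\le n/k$. Finally, by symmetry, $\E(b+B)=\frac12\E(a+b+A+B)$, and this equals
\[
\frac6{\pi^2}\int_{(0,1)^3}\frac{\sqrt\zeta\,(\xi+\eta+1+1/\zeta)}{(1+\xi\eta\zeta)^{5/2}}\,d\xi\,d\eta\,d\zeta=\frac6{\pi^2}\cdot\frac83\sum_{k\ge0}(-1)^k(c_k+c_{k+1}).
\]
Here we expanded the denominator and put $c_k=(1/2)_k/(k+1)!$, with $(1/2)_k$ the rising factorial. The sum telescopes to $c_0=1$, which gives $16/\pi^2$. \qed

\subsection{Proof of Corollary \ref{cor:family}}

For uniform $\alpha$, a union bound over $q<\eps\sqrt N$ gives $\Pr(\delta<\eps)\le2\eps^2$. Taking $\eps=(\log n)^{-1/4}$, we see that (3) and (4) follow from Theorems \ref{thm:shape} and \ref{thm:arm}. For fixed $\alpha$ they follow from the same theorems and \eqref{eq:delta}.

Now let $\gamma\ge2$. Condition \eqref{eq:horo} holds with $s_n=0$ and $L_n=n$, so $\Lam(\alpha;n)$ converges in law to $\mu$. By Skorokhod's theorem we may assume that it converges almost surely to a Haar-random lattice $\Lam$, which is generic. The lattice $\Lam_n(x)$ is the shear of $\Lam(\alpha;n)$ by $2\beta n^{2-\gamma}x$. All but countably many shears of $\Lam$ are generic, so Proposition \ref{prp:var} gives (2).

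If $\gamma>2$, then $f$ and the linear function $\alpha t$ have the same profile, namely the point mass at $\Lam$. They therefore have the same limit shape, and (1) follows from Theorem \ref{thm:sos}. \qed

\subsection{Proof of Theorem \ref{thm:indep}}

Let $V(k)$ be the area of $\Vc$ below height $k$. We use two results of Sj\"ostrand \cite[Section 3]{Sj}, reflected and rescaled. There is a nondecreasing concave function $\Psi(p,q)$, equal to $\Phi(\sqrt{2pq})$ in his notation, with the following properties.
\begin{itemize}
\item For $p,q>0$, place a Poisson process of intensity one in the parallelogram
\[
\Pi=\{0<px-qy<m,\ 0<px+qy<Lm\}.
\]
The expected size of its largest union of $m$ increasing subsets is $(\Psi(p,q)+o(1))|\Pi|$ as $m,L\to\infty$.
\item $V(k)$ is the supremum of $\int\Psi(u_x,-u_y)$ over all functions $u$ from the unit square to $[0,k]$ that are nondecreasing in $x$ and nonincreasing in $y$. The derivatives are taken almost everywhere. This combines his variational principle with \cite{LS,VK}.
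\end{itemize}

Fix $\eps>0$, take a nearly optimal $u$, and mollify it. The slopes of the result dominate the mollified slopes of $u$, so by Jensen's inequality little is lost. Next mix in a small multiple of $x-y+1$, and interpolate linearly on a fine triangulation. We obtain a piecewise linear $u$ with $u_x,-u_y\ge\eta>0$, with $\max u-\min u<k$, and with $\int\Psi(u_x,-u_y)>V(k)-\eps$.

Dilate the square by $\sqrt n$. The points become $(i/\sqrt n,\sqrt n\,y_i)$, and we put $h(z)=\sqrt n\,u(z/\sqrt n)$. Fix large $m$ and $L$. In a triangle where the gradient is $(p,-q)$, fill each band $\{jm<h<(j+1)m\}$ with translates of $\Pi$, leaving gaps of $m$ in the coordinate $px+qy$. Keep the translates that lie in the triangle at distance more than $m/\eta$ from its boundary. They cover a proportion $L/(L+1)-o(1)$ of the triangle.

Two points in different parallelograms of one band are never in decreasing position, since their values of $h$ would then differ by at least $m$. So if we choose $m$ increasing subsets in every parallelogram, we obtain a union of at most $k\sqrt n$ increasing subsequences.

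For any sequence of these parallelograms, the point counts in fixed subrectangles have the same joint factorial moments, up to order $d$, as they would for independent $y_i$. Since $d\to\infty$, the points in the parallelogram converge in law to a Poisson process of intensity one. Apply Fatou's lemma and the first property above, and sum over the parallelograms. Letting $m,L\to\infty$ and $\eps\to0$ gives
\[
\liminf\E\,I_{\lfloor k\sqrt n\rfloor}/n\ge V(k).
\]
The same argument for the values $1-y_i$ gives $\liminf\E\,D_{\lfloor l\sqrt n\rfloor}/n\ge V(l)$.

Let $(l,k)$ lie on the curved boundary of $\Vc$, so that $V(k)+V(l)=1+kl$. For integers $k'$ and $l'$, the number of boxes of the rectangle $[0,l']\times[0,k']$ that are missing from $\lam$ is at most
\[
n+k'l'-I_{k'}-D_{l'} .
\]
Hence the expected area of $([0,l]\times[0,k])\setminus\Omega_n$ tends to zero. Such rectangles exhaust $\Vc$, and both regions have area one. So $\E|\Omega_n\triangle\Vc|\to0$.

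Finally, the values of a random polynomial of degree $d$ at $d+1$ distinct integers are independent and uniform modulo one. This is because a nonsingular integer Vandermonde matrix preserves Haar measure on the torus. The last assertion of the theorem now follows by a diagonal argument. \qed

\section{Further directions}\label{sec:further}

Several natural questions are not settled here.

\begin{itemize}
\item We have not found the limit shape of \eqref{eq:family} for $\gamma\le3/2$. The proof of Theorem \ref{thm:indep} would give $\Vc$ if one knew that the points are asymptotically Poisson in windows of area $O(1/n)$. For a polynomial of fixed degree, this is akin to the spacing problem of Rudnick, Sarnak and Zaharescu \cite{RSZ}; see \cite{LRT} for recent work on correlations of $\alpha n^d$. Whatever the shape is for $1<\gamma\le3/2$, Corollary \ref{cor:family} shows that the arm is much longer than $2\sqrt n$.

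\item We expect the lower bound of Theorem \ref{thm:arm} to be sharp for $1<\gamma<3/2$. The arm would then be asymptotically invariant under $\gamma\mapsto3-\gamma$. Our upper bound does not reach this range, because the number of strips becomes too large.

\item The integrand $\phi$ is explicit, but we do not know a closed formula for the boundary of $\Hc$, or the order of the fluctuations around it.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BS} D.~W. Boyd and J.~M. Steele. Monotone subsequences in the sequence of fractional parts of multiples of an irrational. \emph{J. Reine Angew. Math.}, 306:49--59, 1979.

\bibitem{dJS} A. del Junco and J.~M. Steele. Growth rates for monotone subsequences. \emph{Proc. Amer. Math. Soc.}, 71:179--182, 1978.

\bibitem{DZ} J.-D. Deuschel and O. Zeitouni. Limiting curves for i.i.d. records. \emph{Ann. Probab.}, 23:852--878, 1995.

\bibitem{Dubach} V. Dubach. Locally uniform random permutations with large increasing subsequences. arXiv:2301.07658.

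\bibitem{Frank} A. Frank. On chain and antichain families of a partially ordered set. \emph{J. Combin. Theory Ser. B}, 29:176--184, 1980.

\bibitem{Greene} C. Greene. An extension of Schensted's theorem. \emph{Advances in Math.}, 14:254--265, 1974.

\bibitem{Hall} R.~R. Hall. A note on Farey series. \emph{J. London Math. Soc. (2)}, 2:139--148, 1970.

\bibitem{INN} S. Iwao, F. Nakamura, and Y. Nakano. Longest increasing subsequences of dyadic-type chaotic orbits. arXiv:2608.24575.

\bibitem{LP} K. Liechty and T.~K. Petersen. Monotone subsets in lattices and the Schensted shape of a S\'os permutation. arXiv:2107.11515.

\bibitem{LS} B.~F. Logan and L.~A. Shepp. A variational problem for random Young tableaux. \emph{Advances in Math.}, 26:206--222, 1977.

\bibitem{LRT} C. Lutsko, N. Rome, and N. Technau. Poissonian correlations of $\alpha n^d$ mod $1$. arXiv:2605.06974.

\bibitem{MS} J. Marklof and A. Str\"ombergsson. The three gap theorem and the space of lattices. \emph{Amer. Math. Monthly}, 124:741--745, 2017.

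\bibitem{RSZ} Z. Rudnick, P. Sarnak, and A. Zaharescu. The distribution of spacings between the fractional parts of $n^2\alpha$. \emph{Invent. Math.}, 145:37--57, 2001.

\bibitem{Siegel} C.~L. Siegel. A mean value theorem in geometry of numbers. \emph{Ann. of Math. (2)}, 46:340--347, 1945.

\bibitem{Sj} J. Sj\"ostrand. Monotone subsequences in locally uniform random permutations. \emph{Ann. Probab.}, 51:1502--1547, 2023. arXiv:2207.11505.

\bibitem{St} A. Str\"ombergsson. On the deviation of ergodic averages for horocycle flows. \emph{J. Mod. Dyn.}, 7:291--328, 2013.

\bibitem{Suranyi} J. Sur\'anyi. \"Uber die Anordnung der Vielfachen einer reellen Zahl mod 1. \emph{Ann. Univ. Sci. Budapest E\"otv\"os Sect. Math.}, 1:107--111, 1958.

\bibitem{VK} A.~M. Vershik and S.~V. Kerov. Asymptotic behavior of the Plancherel measure of the symmetric group and the limit form of Young tableaux. \emph{Dokl. Akad. Nauk SSSR}, 233:1024--1027, 1977.

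\end{thebibliography}

\end{document}
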